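\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mean}{\operatorname*{Mean}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Siegel modular forms of genus $2$ and arbitrary level\\ with diagonal divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all Siegel modular forms of genus two, of any level, whose zeros and poles lie on the $\Sp_2(\ZZ)$-orbit of the diagonal. Modulo constants they form a free abelian group of rank $154$, generated up to finite index by the translates of two theta-series. This extends the Gritsenko--Cl\'ery classification of dd-modular forms from the groups of Hecke type to all subgroups of finite index of all paramodular groups, and to all multiplicities. We also prove that every holomorphic Siegel modular form of genus two has only finitely many factors among the forms of all levels.
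\end{abstract}

\section*{Introduction: the factors of the Igusa form}

Write $Z=\left(\begin{smallmatrix}\tau&z\\z&\omega\end{smallmatrix}\right)\in\HH_2$, and let $\cH_1=\{z=0\}$ be the diagonal. Its orbit under $\Gamma_1=\Sp_2(\ZZ)$ is the divisor of Igusa's form $\Delta_5$. Let $\Gamma$ be a group commensurable with $\Gamma_1$. A \emph{dd-modular form} for $\Gamma$ is a holomorphic modular form, with a character or a multiplier system, whose divisor is $\Gamma\cH_1$ with multiplicity one. We count forms up to a scalar.

Gritsenko and Nikulin \cite{GN} constructed such forms $\Delta_2$, $\Delta_1$, $\Delta_{1/2}$ for the paramodular groups $\Gamma_2$, $\Gamma_3$, $\Gamma_4$. Gritsenko and Cl\'ery \cite{GC} proved that the subgroups of Hecke type $\Gamma_t(N)<\Gamma_t$ carry exactly eight dd-modular forms. Wang \cite{W} obtained analogous lists for several series of orthogonal groups of higher rank. Here we put no condition on the shape of the subgroup or on the multiplicities.

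Let $\cU_t$ be the group, modulo constants, of the meromorphic modular forms of any level whose zeros and poles lie in $\Gamma_t\cH_1$. We shall see that $\cU_t\subset\cU_1$. Let $\Gamma[N]$ be the principal congruence subgroup of $\Gamma_1$. Put $q=e^{2\pi i\tau}$, $r=e^{2\pi iz}$, $s=e^{2\pi i\omega}$, $\vartheta(\tau,z)=\sum_{n\in\ZZ}\left(\frac{-4}{n}\right)q^{n^2/8}r^{n/2}$, and
$$
\Delta_{1/2}=\sum_{m>0}\Bigl(\frac{-4}{m}\Bigr)\vartheta(\tau,mz)s^{m^2/2},\qquad
\Theta=\sum_{m>0}\Bigl(\frac{m}{3}\Bigr)\vartheta(\tau,mz)s^{m^2/2}.
$$

\begin{theorem}\label{main}
The group $\cU_1$ is free abelian of rank $154$. All its elements are modular forms for $\Gamma[12]$ with a multiplier system. The $\Gamma_1$-translates of $\Delta_{1/2}$ and $\Theta$ generate a subgroup of finite index. The groups $\cU_2$, $\cU_3$, $\cU_4$ have ranks $25$, $6$, $1$, and $\cU_t$ is trivial for $t\ge5$.
\end{theorem}

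The divisors which occur are described exactly in Theorem \ref{lattice}.

\begin{theorem}\label{dd}
Let $\Gamma$ run through all subgroups of finite index of all $\Gamma_t$.
\begin{enumerate}
\item A modular form with divisor $m\cdot\Gamma\cH_1$, $m\ge1$, exists if and only if the characteristic function of this orbit lies in the space $\cC$ of \eqref{C}. It is then the $m$-th power of a dd-modular form.
\item Altogether there are finitely many dd-modular forms. Each is modular for $\Gamma[4]$ or for $\Gamma[6]$. The weights which occur are exactly
$\frac12,\,1,\,\frac32,\,2,\,\frac52,\,3,\,4,\,\frac92,\,5$.
\item For $t=2,3,4$ there are exactly $34$, $7$, $1$ dd-modular forms, in $6$, $3$, $1$ classes modulo $\Gamma_t$. For $t\ge5$ there are none.
\end{enumerate}
\end{theorem}

For $t=1$ the first part decides the question for each $\Gamma$ by a finite computation, but we do not tabulate the conjugacy classes. The finiteness itself requires no hypothesis on the divisor.

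\begin{theorem}\label{finite}
Let $G\ne0$ be a holomorphic Siegel modular form of genus $2$. The modular forms of all levels with zeros and poles in $\{G=0\}$ form, modulo constants, a finitely generated group. In particular $G$ has finitely many holomorphic modular factors, and the subgroups of finite index of any fixed group commensurable with $\Gamma_1$ carry finitely many dd-modular forms in all.
\end{theorem}

In \S1 we show that the multiplicities of a form in $\cU_1$ satisfy an eigenvalue equation on a finite symplectic geometry, and we solve it. In \S2 we realize all the solutions by theta-series. Paramodular groups are treated in \S3, and Theorem \ref{finite} is proved in \S4.

\section{Classification of the possible divisors}

By a \emph{modular form} we mean a non-zero meromorphic function on $\HH_2$ some positive power of which transforms under some $\Gamma[N]$ with integral weight and trivial character. This includes all forms with multiplier systems, because a subgroup of finite index of $\Gamma_1$ contains some $\Gamma[N]$ and has finite abelianization (see \cite{Me}, \cite{BMS}). By a theorem of Deligne the weight always lies in $\frac12\ZZ$ (see \cite{D}, \cite{FH}).

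By the Koecher principle a form is determined up to a scalar by its divisor. It is therefore modular, with a multiplier system, for the whole stabilizer of its divisor in $\Gamma_t$. If the divisor of $F$ is divisible by $m$, then $F^{1/m}$ is a modular form, since $\HH_2$ is simply connected.

For a primitive $v\in\ZZ^5$ with $D(v)=(v,v)=v_2^2-4v_1v_3-4v_4v_5>0$, let $H_v\subset\HH_2$ be the zero set of
$$
l_v(Z)=v_1\tau+v_2z+v_3\omega+v_4(z^2-\tau\omega)+v_5 .
$$
The group $\Gamma_1$ acts on $(\ZZ^5,D)$ by isometries, and the translates of $\cH_1$ are the $H_v$ with $D(v)=1$ (see \cite[Ch.~IX]{vdG2}). Distinct $H_v$, $H_w$ can meet only if $(v,w)^2<D(v)D(w)$. If $D(v)=D(w)=1$, then $(v,w)$ is odd. Hence \emph{the translates of $\cH_1$ are pairwise disjoint}.

Let $\Lambda=\ZZ^4$ be the standard symplectic lattice, with $\langle e_1,e_3\rangle=\langle e_2,e_4\rangle=1$. A \emph{plane} is a submodule with a basis $x,y$ such that $\langle x,y\rangle=1$. Let $X$ and $X(N)$ be the sets of planes in $\Lambda$ and in $\Lambda/N\Lambda$. The group $\Gamma_1$ is transitive on $X$, and the stabilizer of $P_0=\ZZ e_1+\ZZ e_3$ is $\SL_2(\ZZ)\times\SL_2(\ZZ)$. Thus $\Gamma[N]\backslash X=X(N)$. Put $H_{\gamma P_0}=\gamma\cH_1$. Then $H_P=H_{P'}$ if and only if $P'\in\{P,P^\perp\}$.

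We call a function of $P$ \emph{even} or \emph{odd} according to its behaviour under $P\mapsto P^\perp$. For $F\in\cU_1$ let $c_F(P)$ be the order of $F$ along $H_P$. This is an even function on some $X(N)$.

Let $Y(N)=\PP^3(\ZZ/N)$ be the set of \emph{points} of $\Lambda/N\Lambda$. For rational-valued functions $c$ on $X(N)$ and $f$ on $Y(N)$ put
$$
Rc(u)=\Mean_{P\ni u}c(P),\qquad R^*f(P)=\Mean_{u\in P}f(u),\qquad T=R^*R .
$$
The operators $R$ and $R^*$ are adjoint for the uniform probability measures, and they commute with pull-back to a multiple of $N$. We write $\bar c$ for the mean value of $c$.

\begin{lemma}\label{FJ}
Let $F$ be a holomorphic form of integral weight and trivial character for $\Gamma[N]$, whose zero set is a union of $H_v$ with bounded $D(v)$. Let $\phi(\tau,z)s^m$ be the first non-zero term of its Fourier--Jacobi expansion. Then the divisor of $\phi$ is the part of the divisor of $F$ with $v_3=v_4=0$. For each $\tau$ the function $\phi(\tau,\cdot)$ has $2mN^2$ zeros modulo $N(\ZZ\tau+\ZZ)$.
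\end{lemma}

\begin{proof}
If $v_4=0\ne v_3$, the imaginary part of the equation $l_v(Z)=0$ gives $\det\Im Z\le D(v)(\Im\tau)^2/4$. Any $v$ with $(v_3,v_4)\neq0$ is brought to this form by $\SL_2(\ZZ)\times1$, which preserves $\det\Im Z/\Im\tau$. On such an $H_v$ we therefore have
$$
\Im\omega-\frac{(\Im z)^2}{\Im\tau}\le\frac{D(v)}4\max\bigl(\Im\tau,(\Im\tau)^{-1}\bigr).
$$
Let $(\tau,z)$ lie in a small ball and let $\Im\omega$ be large. Only the $H_v$ with $v_3=v_4=0$ meet this region. So $F=s^m\,l(\tau,z)\,h(\tau,z,s^{1/N})$, where $l$ is the product of their equations with multiplicities, and $h$ is holomorphic and has no zeros with $s\ne0$. Since $h$ does not vanish identically on $s=0$, it has no zeros at all. This proves the first claim. The second is the argument principle for a Jacobi form of index $m$, as in \cite[Theorem 1.2]{EZ}.
\end{proof}

The next relation is an analogue, for each single component of the divisor, of the identity of \cite[Lemma 2.2]{GN} and \cite[Lemma 3.2]{GC}. That identity is also the main tool in \cite{W}.

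\begin{proposition}\label{equation}
If $F\in\cU_1$ has weight $k$ and $c=c_F$, then
\begin{equation}\label{E}
c+k=6\,Tc,\qquad k=5\bar c .
\end{equation}
\end{proposition}

\begin{proof}
The equations are additive in $F$, and $F\Delta_5^n$ is holomorphic for large $n$. So we may assume that $F$ is as in Lemma \ref{FJ}. The translates of $\cH_1$ with $v_3=v_4=0$ are the surfaces $z=\lambda\tau+\mu$ with $\lambda,\mu\in\ZZ$. They form the orbit of $\cH_1=H_{P_0^\perp}$ under the integral Heisenberg group fixing $e_2$, so they are the $H_P$ with $e_2\in P$. The pairs $(\lambda,\mu)$ modulo $N$ correspond to the $N^2$ planes of $X(N)$ through $e_2$. Lemma \ref{FJ} gives $2m=Rc(e_2)$.

Fix $\tau_0$ and put $f(\omega)=(F/z^{c(P_0)})(\tau_0,0,\omega)$. This is an elliptic modular form of level $N$ and weight $k+c(P_0)$. It has no zeros in $\HH_1$, because the $H_P$ are disjoint. By Lemma \ref{FJ}, $\phi(\tau_0,z)$ has order exactly $c(P_0)$ at $z=0$. So the order of $f$ in $s$ is $m$.

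Apply this to $F|\gamma$ for $\gamma\in1\times\SL_2(\ZZ)$. We see that $f|\gamma$ has order $\frac12Rc(\gamma e_2)$ in $s$. The valence formula for the product of the $f|\gamma$ over $\SL_2(\ZZ/N)$ reads
$$
\frac{k+c(P_0^\perp)}{12}=\frac12\Mean_{u\in P_0^\perp}Rc(u).
$$
This is the first equation at $P_0^\perp$. Translating $F$ gives it at every plane, and taking mean values gives the second.
\end{proof}

Thus $c-\bar c$ lies in the eigenspace of $T$ for the eigenvalue $1/6$. For a prime $p$ and $y\in Y(p)$, let $\delta_y(P)$ be $1$ if $y\in P$, $-1$ if $y\in P^\perp$, and $0$ otherwise.

\begin{lemma}\label{spectrum}
{\rm 1.} On $X(p)$ the image of $T$ is $\QQ\oplus V_p\oplus W_p$. Here $V_p$ consists of even functions, has dimension $p(p+1)^2/2$, and has eigenvalue $\frac{p-1}{p(p+1)}$. The space $W_p$ is spanned by the odd functions $\delta_y$, has dimension $p(p^2+1)/2$, and has eigenvalue $\frac1p$.

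{\rm 2.} Let $n\ge2$. On the functions on $X(p^n)$ orthogonal to those on $X(p^{n-1})$, the only non-zero eigenvalue is $\frac1{p^{n-1}(p+1)}$. For $p^n=4$ the even eigenfunctions form a space $V_4$ of dimension $45$.
\end{lemma}

\begin{proof}
For non-zero eigenvalues, $R^*$ identifies the eigenspaces of $S=RR^*$ with those of $T$. The value $Sf(x)$ is the mean of $f(\alpha x+\beta y)$ over all vectors $y$ with $\langle x,y\rangle=1$ and all $(\alpha:\beta)\in\PP^1(\ZZ/p^n)$.

1. Let $B$ be the matrix of the orthogonality relation on $Y(p)$, and let $J$ be the matrix of ones. Then
$$
(p+1)S=1+p^{-2}(J-B),\qquad B^2=p^2+(p+1)J,\qquad \tr B=|Y(p)| .
$$
On constants $B=p^2+p+1$. On the functions of mean zero it therefore has the eigenvalues $p$ and $-p$, with multiplicities $p(p+1)^2/2$ and $p(p^2+1)/2$. This gives the stated eigenvalues of $S$.

A point is orthogonal to all points of $P$ if it lies in $P^\perp$, and to exactly one otherwise. Hence $R^*Bf(P)=p\,R^*f(P^\perp)$ if $f$ has mean zero, which gives the parities. The odd part of the image of $R^*$ is spanned by the $\delta_y$.

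2. Let $f$ have sum zero on every fibre of $Y(p^n)\to Y(p^{n-1})$. For a unit $\beta$, the points $\alpha x+\beta y$ are equidistributed among the points $y'$ with $\langle x,y'\rangle$ a unit. For $\beta$ of valuation $j$ with $1\le j\le n-2$, they are equidistributed among the points $x+p^jy'$ with $\langle x,y'\rangle$ a unit. These sets are unions of fibres and contribute nothing. What remains is
$$
p^{n-1}(p+1)\,Sf(x)=f(x)+(p-1)\Mean_{\langle x,\eta\rangle\not\equiv0\ (p)}f(x+p^{n-1}\eta).
$$
The fibre of $x$ is an affine space under $\Lambda/(p\Lambda+\ZZ x)$. Let $f$ be a non-trivial character on this fibre and zero elsewhere. The right side is $0$ if the character is trivial on $x^\perp$, and it is $f(x)$ otherwise. This gives the eigenvalues.

For $p^n=4$ the characters with non-zero eigenvalue are $\eta\mapsto(-1)^{\langle\eta,x'\rangle}$, where $(x,x')$ is one of the $90$ ordered pairs of distinct orthogonal points modulo $2$. For each unordered pair choose lifts with $\langle x,x'\rangle\equiv0\bmod4$. Let $x_P$ be the orthogonal projection of $x$ to $P$. Then $3R^*$ maps the character to
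$$
\psi_{x,x'}(P)=\begin{cases}(-1)^{\langle x_P,x'\rangle/2}&\text{if }x\in P\text{ and }x'\in P^\perp\text{ modulo }2,\\0&\text{otherwise.}\end{cases}
$$
Since $\psi_{x,x'}(P^\perp)=\psi_{x',x}(P)$, the $45$ functions $\psi_{x,x'}+\psi_{x',x}$ form a basis of $V_4$.
\end{proof}

By the Chinese remainder theorem, $T$ is the tensor product of its local factors. Apart from $1$, the local eigenvalues which are at least $1/6$ are
$$
\tfrac12\ \text{on }W_2,\qquad \tfrac13\ \text{on }W_3,\qquad \tfrac15\ \text{on }W_5,\qquad \tfrac16\ \text{at the levels }2,\,3,\,4 .
$$
The only product of several of them equal to $1/6$ is $\frac12\cdot\frac13$, and a product of two odd functions is even. We have proved the following.

\begin{proposition}\label{necessary}
The even solutions of \eqref{E}, of all levels together, form the space
\begin{equation}\label{C}
\cC=\QQ\oplus V_2\oplus V_4\oplus V_3\oplus(W_2\otimes W_3)
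\end{equation}
of functions on $X(12)$. Its dimension is $1+9+45+24+75=154$.
\end{proposition}

\section{Construction by theta-series}

The paramodular group $\Gamma_t$ is the symplectic group of the lattice
$$
\Lambda_t=P_0\oplus P_1=\{x\in\Lambda:\langle x,e_2\rangle\equiv0\bmod t\},\qquad P_1=\ZZ e_2+\ZZ te_4 .
$$
Every plane in $\Lambda_t$ splits off orthogonally, with complement isomorphic to $P_1$. So $\Gamma_t$ is transitive on
$$
X_t=\{P\in X: P\subset\Lambda_t\}=\{P\in X: e_2\in P^\perp\text{ modulo }t\}.
$$
The surface $\gamma\cH_1$ depends only on the real span of $\gamma P_0$. Hence $\Gamma_t\cH_1$ is the union of the $H_P$ with $P\in X_t$, and $\cU_t\subset\cU_1$.

In particular the dd-modular form $\Delta_{1/2}$ for $\Gamma_4$ (see \cite{GN}, \cite{GC}) vanishes, simply, on those $H_P$ for which $e_2$ lies in $P$ or $P^\perp$ modulo $4$. The divisors of its $\Gamma_1$-translates therefore span the even part of the image of $R^*$ on $X(4)$, which is $\QQ\oplus V_2\oplus V_4$.

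To treat $\Theta$, identify $\Lambda$ with the period lattice of $A_Z=\CC^2/(\ZZ^2+Z\ZZ^2)$ by $x\mapsto\binom{x_1}{x_2}-Z\binom{x_3}{x_4}$. This is compatible with the action of $\Gamma_1$. Let $C_1,\dots,C_6\subset A_Z$ be the zero sets of the six odd theta-functions. They are permuted by $\Sp_2(\FF_2)\cong S_6$.

If $Z\in H_P$, then $A_Z=E_P\times E_{P^\perp}$ is a product of elliptic curves. Three of the $C_i$ have the form $E_P\cup(w+E_{P^\perp})$ with $w\in E_P$ of order $2$, and for these we put $\varepsilon_i(P)=1$. For the other three the roles of $P$ and $P^\perp$ are exchanged, and we put $\varepsilon_i(P)=-1$. The equivariant map $P\mapsto\{i:\varepsilon_i(P)=1\}$ identifies the $20$ elements of $X(2)$ with the triples in $\{1,\dots,6\}$. So the $\varepsilon_i$ are odd, and the only linear relation among them is $\sum\varepsilon_i=0$.

The next proof rests on the fact that points of order $3$ avoid a smooth curve of genus two in its Jacobian. Grant \cite{Gr} used this fact to construct units.

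\begin{proposition}\label{Theta}
The series $\Theta$ is an element of $\cU_1$ of weight $1/2$. With $y=e_2\in Y(3)$ and a suitable numbering of the $C_i$, we have
$c_\Theta=\frac12(\delta_y^2+\varepsilon_1\delta_y)$.
\end{proposition}

\begin{proof}
Let $C_1$ belong to the odd theta-function
$$
\sum_{n\ \rm odd}\ \sum_{m\in\ZZ}i^n\,q^{n^2/8}r^{nm/2}s^{m^2/2}\,e^{\pi i(nz_1+2mz_2)} .
$$
Its value at $(z_1,z_2)=(0,\frac13)$ is $-\sqrt3\,\Theta$. So $\Theta$ is a multiple of a theta-constant with rational characteristic, and hence a modular form of weight $1/2$. It vanishes at $Z$ if and only if the point $e_2/3$ lies on $C_1$.

If $Z\notin\Gamma_1\cH_1$, then $A_Z$ is the Jacobian of a smooth curve $C$, and $C_1=\{[x-w]:x\in C\}$ for a Weierstrass point $w$. The system $|3w|$ has the base point $w$, so $3x\sim3w$ implies $x=w$. Thus $C_1$ contains no point of order $3$, and $\Theta(Z)\ne0$.

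If $Z\in H_P$, a point of order $3$ can lie only on the component of $C_1$ through the origin. Therefore $\frac12(\delta_y^2+\varepsilon_1\delta_y)$ is the characteristic function of the support of $c_\Theta$. A plane contains $4$ of the $40$ points of $Y(3)$, so this function has mean $1/10$. By \eqref{E} the mean of $c_\Theta$ is also $1/10$. Hence all zeros are simple.
\end{proof}

\begin{theorem}\label{lattice}
The map $F\mapsto c_F$ is an isomorphism of $\cU_1$ onto the lattice of integer-valued functions in $\cC$. The translates of $\Delta_{1/2}$ and $\Theta$ generate a subgroup of finite index.
\end{theorem}

\begin{proof}
The map is injective, and its image lies in $\cC$ by Propositions \ref{equation} and \ref{necessary}. The translates of $\Theta$ give the functions $\frac12(\delta_y^2+\varepsilon_i\delta_y)$ for all $i$ and all $y\in Y(3)$. Summing over $i$, we see that their span contains the $\delta_y^2$, which span $\QQ\oplus V_3$. It then contains the $\varepsilon_i\delta_y$. These are odd in each of the two variables and span a space of dimension $5\cdot15$, which must be $W_2\otimes W_3$.

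With the translates of $\Delta_{1/2}$ we obtain a spanning set of $\cC$. So a multiple of any integer-valued $c\in\cC$ is the divisor of a quotient of products of these translates. A root of this quotient has divisor $c$.
\end{proof}

This proves the statements of Theorem \ref{main} about $\cU_1$. It also has a topological consequence, whose case $N=4$ was obtained in a different way by Kordek and Margalit \cite{KM}.

\begin{corollary}
The level $N$ subgroup of the mapping class group of a closed surface of genus $2$ has first Betti number
$$
9\,[2|N]+24\,[3|N]+45\,[4|N]+75\,[6|N],
$$
where $[d|N]$ is $1$ if $d$ divides $N$ and $0$ otherwise.
\end{corollary}

\begin{proof}
For $N\ge3$ this group is the fundamental group of the smooth variety $M=\Gamma[N]\backslash(\HH_2\setminus\Gamma_1\cH_1)$. A smooth projective compactification of $M$ has $b_1=0$, because $\Gamma[N]$ has finite abelianization. Hence $H^1(M,\QQ)=(\mathcal O(M)^\times/\CC^\times)\otimes\QQ$. By Theorem \ref{lattice} this is the space of $\Gamma[N]$-invariant functions of mean zero in $\cC$. For $N\le2$ take invariants in level $4$.
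\end{proof}

\section{The dd-modular forms for subgroups of $\Gamma_t$}

Let $p\mid t$. The planes in $\Lambda_t\otimes\ZZ_p$ are the graphs of the maps
$$
\varphi\in\operatorname{Hom}(P_0,P_1)\otimes\ZZ_p=M_2(\ZZ_p).
$$
For $t=2$ let $\cM$ be the space of functions of $\varphi\bmod2$ spanned by $1$ and the nine characters $(-1)^{\tr(A\varphi)}$, where $A\in M_2(\FF_2)$ has rank one.

\begin{proposition}\label{para}
Let $t>1$. The restriction of $c_F$ to $X_t$ identifies $\cU_t\otimes\QQ$ with $\cM\oplus W_3$ for $t=2$, with $\QQ\oplus W_2$ for $t=3$, with $\QQ$ for $t=4$, and with $0$ for $t\ge5$.
\end{proposition}

\begin{proof}
Let $F\in\cU_t$ and $c=c_F$. We work modulo a sufficiently divisible $N$. Let $P\in X_t$ have a basis $u,w$ with $\langle u,w\rangle=1$. The planes through $u$ are spanned by $u$ and $w+\eta$ with $\eta\in P^\perp$. Such a plane lies in $X_t$ if and only if $\langle\eta,e_2\rangle\equiv0\bmod t$, which holds for a proportion $1/t$ of them. Each of them meets $P^\perp$ trivially modulo $t$, so none is the complement of a plane of $X_t$. On $X_t$, equation \eqref{E} thus becomes
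\begin{equation}\label{Et}
c+k=\frac6t\,T_tc,
\end{equation}
where $T_t$ takes the mean over $u\in P$ and over the planes of $X_t$ through $u$.

The local factor of $T_t$ at $p\nmid t$ is that of $T$. At $p\mid t$ it averages over $\varphi+\varphi'$ with $\varphi'u=0$, and then over the primitive $u\in P_0\otimes\ZZ_p$. Consider a character $\exp(2\pi i\tr(A\varphi)/p^j)$ with $j\ge1$ and $A\not\equiv0\bmod p$. It is an eigenfunction, and its eigenvalue is the proportion of the $u\in\PP^1(\ZZ/p^j)$ which span the image of $A$. This is $0$ or $\frac1{p^{j-1}(p+1)}$.

So on the functions of mean zero all eigenvalues of $T_t$ are at most $1/2$. By \eqref{Et} the non-constant part of $c|_{X_t}$ has eigenvalue $t/6$. For $t\le4$ it follows that $c|_{X_t}$ lies in the stated space. For $t\ge5$ it is a constant $a$, and \eqref{Et} and \eqref{E} give
$$
k=\Bigl(\frac6t-1\Bigr)a=10\,\frac{|\PP^1(\ZZ/t)|}{|\PP^3(\ZZ/t)|}\,a .
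$$
For $t=5$ the coefficients are $1/5$ and $5/13$. For $t\ge6$ only the second is positive. Hence $a=0$.

Conversely, the constants come from $\Delta_2$, $\Delta_1$ and $\Delta_{1/2}$. For $\{t,p\}=\{2,3\}$ and $y=e_2\in Y(t)$, the subspace $\delta_y\otimes W_p$ of $\cC$ gives the summand $W_p$. Finally, $\QQ\oplus V_2$ has dimension $10$, so it contains every even function on $X(2)$. The characteristic function of $\{P_0,P_0^\perp\}$ modulo $2$ thus gives a non-constant element of $\cM$. The group $\Gamma_2$ acts on $\varphi\bmod2$ through the group
$$
\mathfrak G=\{\varphi\mapsto\beta\varphi\alpha^{-1}+\varphi_0:\ \alpha,\beta\in\SL_2(\FF_2),\ \varphi_0\in M_2(\FF_2)\}.
$$
All these maps occur, because $\Gamma_2$ is transitive on $X_2$ and contains $\SL(P_0)\times\SL(P_1)$. The nine characters span an irreducible representation of $\mathfrak G$, so we obtain all of $\cM$.
\end{proof}

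This completes the proof of Theorem \ref{main}. To select the functions with values in $\{0,1\}$ we use a relation with an odd number of terms.

\begin{lemma}\label{nine}
There are $b_1,\dots,b_9\in X(3)$ such that $\sum_j w(b_j)=0$ for all $w\in W_3$.
\end{lemma}

\begin{proof}
Take three points $y_1,y_2,y_3$ on an isotropic line $\ell\subset Y(3)$. Let $L_{ij}$ be the set of the three planes with $y_i\in P$ and $y_j\in P^\perp$. Projectively these are the lines through $y_i$ in $y_j^\perp$ other than $\ell$. A point $y\notin\ell$ lies on one of them if $y\perp y_j$, and on none otherwise. A point $y\in\ell$ lies on all three if $y=y_i$, and on none otherwise. In both cases $\sum_{P\in L_{ij}}\delta_y(P)$ has the form $n_j-n_i$, with numbers $n_1,n_2,n_3$ depending on $y$. Hence every $\delta_y$ has sum zero over $L_{12}\cup L_{23}\cup L_{31}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{dd}.} Part 1 and the finiteness follow from Theorem \ref{lattice}. From now on $c\in\cC$ takes values in $\{0,1\}$.

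\smallskip
{\bf 1.} \emph{The level.} For $a\in X(4)$ and $b\in X(3)$ write $c(a,b)=f(a)+g(b)+h(a,b)$, with $g\in V_3$ and $h\in W_2\otimes W_3$. Then
$$
f(a)+g(b)=\tfrac12\bigl(c(a,b)+c(a,b^\perp)\bigr)\in\{0,\tfrac12,1\}.
$$
So the differences $f(a)-f(a')$ lie in $\frac12\ZZ$. Summing over $b_1,\dots,b_9$ shows that they also lie in $\frac19\ZZ$. Hence they are integers. If $f$ is constant, then $c$ is a function on $X(6)$. Otherwise there are $a,a'$ with $f(a)+g(b)=1$ and $f(a')+g(b)=0$ for all $b$. Then $g$ is constant and $f+g$ never equals $\frac12$. This forces $h=0$, so $c$ is a function on $X(4)$.

\smallskip
{\bf 2.} \emph{The case $t=2$.} On $X_2$ we have $c=f+w$ with $f\in\cM$ and $w\in W_3$. As above, $2f$ and $9f$ are integral. So $f$ takes values in $\{0,1\}$ and $w=0$.

Write $M_2(\FF_2)=\FF_4\oplus\FF_4\sigma$, where $\sigma$ is the Frobenius map, and $\varphi=a+b\sigma$. The two summands are orthogonal for the trace form, and their non-zero elements are the six invertible matrices. Hence $\cM$ consists of the $4\times4$ arrays $f(a,b)$ all of whose row and column sums are equal. The non-zero arrays with entries $0,1$ are the regular bipartite graphs on $4+4$ vertices:
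$$
\begin{array}{l|c|c|c}
\text{graph}&\text{weight}&\text{number}&\text{number with }f(0,0)=1\\ \hline
\text{perfect matching}&1/2&24&6\\
\text{two $4$-cycles}&1&18&9\\
\text{one $8$-cycle}&1&72&36\\
\text{complement of a matching}&3/2&24&18\\
\text{complete}&2&1&1
\end{array}
$$
The stabilizer of $0$ in $\mathfrak G$ is the image of the stabilizer of $P_0$. So the kernel of $\Gamma_2\to\mathfrak G$ is transitive on each fibre of $X_2\to M_2(\FF_2)$. Therefore a graph gives a dd-modular form if and only if it contains the edge $(0,0)$ and its stabilizer in $\mathfrak G$ is transitive on its edges.

The group $\mathfrak G$ is generated by the translations and by the maps sending $(a,b)$ to $(\lambda a,\mu b)$ with $\lambda,\mu\in\FF_4^\times$, to $(a^2,b^2)$, and to $(b,a)$. It is thus the subgroup of $S_4\wr S_2$ acting on the eight vertices by even permutations. As it is normal, one graph of each type suffices. The diagonal $S_4$ is transitive on $\{a=b\}$ and on $\{a\ne b\}$. Translations are transitive on $\{a+b\in\FF_2\}$ and on the complete graph. For an $8$-cycle, the two symmetries taking an edge to a given adjacent edge are a cycle of length $8$ and a product of three transpositions. Both are odd, so the $8$-cycles are excluded.

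There remain $6+9+18+1=34$ forms. The group $\mathfrak G$ preserves the sign of a matching. So the matchings form two classes, as do their complements. The stabilizer of two $4$-cycles in $S_4\wr S_2$ contains a transposition, so these graphs form one class. With $\Delta_2$ this makes six classes.

\smallskip
{\bf 3.} \emph{The cases $t\ge3$.} A function in $\QQ\oplus W_2$ sends a triple $I\subset\{1,\dots,6\}$ to $\sum_{i\in I}n_i$ for some $n_i\in\QQ$. If its values lie in $\{0,1\}$, the $n_i$ take at most two values, which differ by $1$. If each value were taken at least twice, the function would have three values. So on $X_3$ a non-zero $c$ is $1$ or $\frac12(1\pm\varepsilon_i)$.

The group $\Gamma_3$ maps onto $S_6$. As in the previous step, the kernel is transitive on the fibres of $X_3\to X(2)$. The stabilizer of $i$ is transitive on $\{\varepsilon_i=1\}$ and on $\{\varepsilon_i=-1\}$. Seven of the thirteen functions equal $1$ at $P_0$, and they fall into the classes of $\Delta_1$, $\Theta$ and $\Delta_1/\Theta$. For $t\ge4$ the claim is immediate from Proposition \ref{para}.

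\smallskip
{\bf 4.} \emph{The weights.} We have $k=5\bar c\in\frac12\ZZ$ and $0<k\le5$. If $k=7/2$, then $t=1$, and $7$ divides the length of an orbit of a subgroup of $\Sp_2(\ZZ/12)$. This is impossible, since the order of that group is prime to $7$.

The weights $\frac12,1,\frac32,2,3,5$ occur in \cite{GC}. Any set of $n$ of the ten partitions of six letters into two triples defines a form of weight $n/2$. A cycle of length $5$ has an orbit with $n=5$, and $S_3\times S_3$ has one with $n=9$. Finally, $\Delta_5/\Delta_1$ has weight $4$, and its divisor consists of the $H_P$ with $e_2\notin P\cup P^\perp$ modulo $3$. This is one orbit of the stabilizer of $e_2\in Y(3)$, because $\SL_2(\FF_3)^2$ is transitive on the vectors outside $P_0\cup P_0^\perp$. Suitable translates of these three forms vanish on $\cH_1$. \qed

\section{Finiteness for an arbitrary divisor}

We now prove Theorem \ref{finite}. Denote the group in question by $\cU(G)$. Replacing $G$ by a product of translates of a power of $G$, we may assume that it has level one. It suffices to show that $\cU(G)$ has finite rank. Indeed, all its divisors are then invariant under a single $\Gamma[N]$, and $\{G=0\}$ has finitely many components modulo $\Gamma[N]$.

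We first remove the components of $\{G=0\}\subset\Gamma_1\backslash\HH_2$ which are not Humbert surfaces, that is, not images of some $H_v$. A very general abelian surface on such a component has endomorphism ring $\ZZ$, so its Mumford--Tate group is the full group of symplectic similitudes. By \cite{A} the connected algebraic monodromy group of the component is normal in $\Sp_2$. It is non-trivial because the period map is not constant. So the monodromy is Zariski dense, and by strong approximation (\cite{MVW}, \cite{N}) its closure in $\Sp_2(\widehat\ZZ)$ is open. The number of components above the given one in $\Gamma[N]\backslash\HH_2$ is therefore bounded in $N$.

The orders along all these components thus define a homomorphism from $\cU(G)$ to a group of finite rank, and we need only treat its kernel. Every Humbert surface is the zero set of a modular form for $\Gamma_1$ (see \cite{vdG1}). So we may assume that $\{G=0\}$ is the union of the $H_v$ with $v\in\Omega$, where $\Omega=-\Omega$ consists of finitely many $\Gamma_1$-orbits of primitive vectors.

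We regard $c_F$ as a function on $\Omega$ and put $\Omega(N)=\Gamma[N]\backslash\Omega$. Below, $\epsilon>0$ is arbitrary, and the implied constants depend neither on $N$ nor on $F$. For each of the finitely many orbits fix a representative $v$, and let $\Gamma_v$ be its stabilizer in $\Gamma_1$. The next lemma replaces \eqref{E}.

\begin{lemma}\label{general}
There are a subgroup $\Gamma'$ of finite index in $\Gamma_v$ and a formula
\begin{equation}\label{Eg}
c_F(v)+k=\sum_j a_j\,\nu_{w_j}(c_F)+\sum_i b_i\Mean_{(\lambda,\mu)\in\ZZ^2}\nu_{u_i+\lambda x_i+\mu y_i}(c_F),
\end{equation}
valid for every $F\in\cU(G)$, where $k$ is the weight of $F$. Here $\nu_w$ is the mean over the $\Gamma'$-orbit of $w\in\Omega$, taken modulo a sufficiently divisible level. The sums are finite and their data are independent of $F$. Moreover $w_j\ne\pm v$, and $x_i,y_i$ are linearly independent vectors in $v^\perp$.
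\end{lemma}

\begin{proof}
By additivity we may take $F$ holomorphic, of integral weight and with trivial character. Once $\Gamma'$ is fixed, we may replace $F$ by the product of its $\Gamma'$-translates. Up to a common factor this preserves $k$ and $c_F(v)$, and replaces $c_F(w)$ by $\nu_w(c_F)$. So we may assume that $F$ is $\Gamma'$-invariant.

Suppose that $D(v)$ is not a square, and take $\Gamma'$ neat. Then $\Gamma'\backslash H_v$ is a Hilbert modular surface, with finite Baily--Borel boundary. The restriction of $F/l_v^{c_F(v)}$ is a non-zero section of the $(k+c_F(v))$-th power of the ample Hodge bundle. Its divisor is the sum of the curves $H_w\cap H_v$ with coefficients $c_F(w)$. The case $F=G$ shows that only finitely many $\Gamma'$-orbits of $w$ occur. Intersecting with the Hodge class gives \eqref{Eg} without the second sum.

Suppose that $D(v)$ is a square. Then $H_v=g\cH_1$ for some $g\in\Sp_2(\QQ)$. Choose $M$ with $g\Gamma[M]g^{-1}\subset\Gamma_1$, and let $\Gamma'$ be the stabilizer of $v$ in $g\Gamma[M]g^{-1}$. Put
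$$
f(\omega)=\bigl((F|g)/z^{c_F(v)}\bigr)(\tau_0,0,\omega).
$$
No $H_w$ other than $\cH_1$ contains the curve $\{\tau_0\}\times\HH_1$. So $f$ is a non-zero elliptic modular form of level $M$ and weight $k+c_F(v)$. We apply the valence formula.

The zeros of $f$ in $\HH_1$ lie among those obtained for $F=G$, hence in a fixed finite set of orbits. Their orders are fixed linear combinations of numbers $c_F(w)$ with $w\ne\pm v$. This gives the first sum.

Let $\gamma\in1\times\SL_2(\ZZ)$. By Lemma \ref{FJ} the order of $f|\gamma$ in $s$ is the index of the first Fourier--Jacobi coefficient of $F|g\gamma$. This index is half the density of the components of the form $z=\alpha\tau+\beta$, counted with multiplicity. For $G|g\gamma$ these components form finitely many orbits under $z\mapsto z+M(\lambda\tau+\mu)$. Each orbit corresponds to a family $u+\lambda x+\mu y$ in $\Omega$ of the stated kind. This gives the second sum.
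\end{proof}

We now view $\nu_w$ as a probability vector on $\Omega(N)$, with the norm $\|\cdot\|$ of $\ell^2$. Let $d(w)$ be the largest divisor of $N$ which divides the vector
$$
w'=D(v)w-(v,w)v\in v^\perp.
$$

\begin{lemma}\label{count}
We have $|\Omega(N)|\ll N^4$ and, uniformly in $w$, $\|\nu_w\|\ll N^\epsilon(d(w)/N)^{3/2}$.
\end{lemma}

\begin{proof}
The stabilizer of $v$ in $\Sp_2$ is the spin group of the quaternary space $v^\perp$, of signature $(2,2)$. By strong approximation the closure of $\Gamma'$ contains a product $\prod K_p$ of open subgroups. For almost all $p$ the group $K_p$ is the spin group of a unimodular $\ZZ_p$-lattice. So the image of $\Gamma'$ modulo $N$ has $\gg N^6$ elements, while $|\Sp_2(\ZZ/N)|\le N^{10}$. This gives the first bound.

For almost all $p$, the group $K_p$ is transitive on the primitive vectors of $v^\perp$ of given norm modulo $p^n$, and there are at least $p^{3n}(1-1/p)$ of these. For each remaining $p$, the orbit map has rank $3$ at every primitive vector, and the primitive vectors form a compact set. So their orbits modulo $p^n$ have $\gg p^{3n}$ elements. The vector $w'/d(w)$ is primitive modulo $N/d(w)$. Hence the orbit of $w$ in $\Omega(N)$, whose cardinality is $\|\nu_w\|^{-2}$, has $\gg N^{-\epsilon}(N/d(w))^3$ elements.
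\end{proof}

\noindent{\bf Proof of Theorem \ref{finite}.} We compare a Hilbert--Schmidt norm with the dimension of a representation, following the idea of Sarnak and Xue \cite{SX}.

In \eqref{Eg} the numbers $d(w_j)$ are bounded. The proportion of pairs $(\lambda,\mu)$ with $d(u_i+\lambda x_i+\mu y_i)=d$ is $O(d^{-2})$. So on functions on $\Omega(N)$ the right side of \eqref{Eg} is given by a vector of norm
$$
\ll N^{-3/2+\epsilon}\sum_{d\mid N}d^{-1/2}\ll N^{-3/2+2\epsilon}.
$$
Translating by $\Gamma_1$, we obtain one such vector for each element of $\Omega(N)$. They are the rows of a square matrix $K$. The sum of the squares of its entries is $\ll N^{1+4\epsilon}$, and $c_F+k=Kc_F$ whenever $c_F$ is $\Gamma[N]$-invariant.

The space $E=\cU(G)\otimes\CC$ of functions on $\Omega$ is a sum of irreducible representations of $\Gamma_1$ with finite image. Let $\pi$ be a non-trivial one. Let $U$ be the transvection $\omega\mapsto\omega+1$, and let $N$ be the order of $\pi(U)$. The normal closure of $U^N$ is $\Gamma[N]$ (see \cite{Me}), so $\pi$ consists of functions on $\Omega(N)$. The weight is an invariant linear form on $E$, so it vanishes on $\pi$. Thus $K$ is the identity on $\pi$, and
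$$
\dim\pi\ll N^{1+4\epsilon}.
$$

On the other hand, $\pi$ is a tensor product over the primes dividing $N$, so $\pi(U)$ has an eigenvalue $\zeta$ of order $N$. The element $U$ is central in the integral Heisenberg group, and $U^2$ is a commutator there. Taking determinants shows that the eigenspace of $\zeta$ has dimension at least $N/2$. Modulo $N$, the element $U$ is conjugate to $U^{a^2}$ for every unit $a$. So all $\zeta^{a^2}$ occur with the same multiplicity, and $\dim\pi\gg N^{2-\epsilon}$.

Hence $N$ is bounded and $E$ has finite dimension. This proves the first statement. The holomorphic factors of $G$ have bounded multiplicities along finitely many orbits of components, so they are finite in number. Finally, suppose that some subgroup of finite index of a group $\Gamma$ has a dd-modular form. The product of its $\Gamma$-translates vanishes on $\Gamma\cH_1$, so it is divisible by the dd-modular form of any other such subgroup. \qed

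\medskip
\noindent{\bf Remark.} The ambient group in the last statement must be fixed. The Humbert surface of discriminant $n^2$ is the divisor of a modular form for $\Gamma_1$, whose weight tends to infinity with $n$ (see \cite{vdG1}). A rational translate of this form is a dd-modular form for a conjugate of $\Gamma_1$.

\end{document}
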